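\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\cR}{\check R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Uq}{\mathrm U_q}
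\newcommand{\Uqg}{\mathrm U_q(\mathfrak{gl}_{m|n})}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A short proof of the fundamental theorems]
{A short proof of the fundamental theorems\\ of invariant theory for\\
the quantum general linear supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Zhang's first and second fundamental theorems of
invariant theory for $\mathrm U_q(\mathfrak{gl}_{m|n})$. One $R$-matrix
identity shows that the homomorphism which presents the algebra of invariants
is given by multiplying block diagonal matrices, with one block for each
partition. Its image and its kernel can then be read off, for all values of
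the parameters at once. The Schur--Weyl and Howe dualities that we need are
proved from textbook facts on Hecke algebras.

The argument also gives explicit elements which generate the kernel, even as
a right ideal, and it corrects the original criterion for the kernel to vanish.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent 1.1.\ \
Fix non-negative integers $k,l,m,n,r,s$, and let $U$, $V$, $W$ be the natural
modules of $\Uq(\gl_{k|l})$, $\Uqg$, $\Uq(\gl_{r|s})$. In \cite{Zh}, Y.~Zhang
quantised the algebra of polynomial functions on pairs of linear maps
$W\to V\to U$. The result is a $\Uqg$-module superalgebra $\CP$, generated by
the entries of two quantum matrices $T$ and $Y$. Their product $X=TY$ obeys
the relations of a third quantum matrix $Z$, whose entries generate a
quadratic superalgebra $\Mt$. Thus there is a homomorphism
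\[
\Psi:\Mt\longrightarrow\CP,\qquad Z\longmapsto X .
\]
The first fundamental theorem (FFT) \cite[Theorems 4.6 and 4.21]{Zh} says that
$\Psi$ commutes with $\Uq(\gl_{k|l})\ot\Uq(\gl_{r|s})$ and has the subalgebra
$\CX$ of $\Uqg$-invariants as its image. The simple summands of $\Mt$ are
labelled by partitions. The second fundamental theorem (SFT)
\cite[Theorem 5.15]{Zh} says that $\Ker\Psi$ is the sum of those whose label
contains the rectangle $\la_c=((n+1)^{m+1})$, and that the summand labelled by
$\la_c$ generates it as an ideal. We prove these results as
Theorems~\ref{thmFFT} and~\ref{thmSFT}.

\medskip
\noindent 1.2.\ \
Our proof answers the following question.

\begin{ques}
Are there bases of $\Mt$ and $\CP$ in which both the image and the kernel of
$\Psi$ are visible?
\end{ques}

Let $\bR_d=R_{12}(R_{13}R_{23})\cdots(R_{1d}\cdots R_{d-1,d})$, where $R$ is
the $R$-matrix of $W$. A short induction gives
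\begin{equation}\label{eqKey}
X_1X_2\cdots X_d\,\bR_d=(T_1T_2\cdots T_d)(Y_d\cdots Y_2Y_1).
\end{equation}
The defining relations say precisely that $T_1\cdots T_d$, $Y_d\cdots Y_1$ and
$Z_1\cdots Z_d\bR_d$ commute with the Hecke algebra. These matrices therefore
split into blocks $T^\la$, $Y^\la$, $Z^\la$, whose entries are bases of the
three quantum matrix algebras, and \eqref{eqKey} becomes
\begin{equation}\label{eqBlock}
\Psi(Z^\la)=T^\la Y^\la .
\end{equation}
By Schur's lemma the entries on the right span the invariants, which is the
FFT. They are linearly independent, except that the product is an empty sum
when $\la\supseteq\la_c$. With the branching rule, this is the SFT.

\medskip
\noindent 1.3.\ \
The proof in \cite{Zh} starts from a quantum Peter--Weyl theorem and obtains
Howe duality by truncating highest and lowest weight modules. It computes the
relations among the entries of $X$ in coordinates, and proves the FFT in two
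cases according to the size of $m$ and $n$. For the SFT it passes to square
matrices, and transfers a Littlewood--Richardson product formula from one
algebra to another through their common classical limit. None of these steps
is needed here. We use the definitions, the standard properties of the
$R$-matrix, and the facts (H1)--(H3) of Section~\ref{secHecke}. No form of
Schur--Weyl duality, Howe duality, or the fundamental theorems is assumed,
even at $q=1$.

\medskip
\noindent 1.4.\ \
One clause of the original theorem has to be corrected. It is stated in
\cite[Theorem 5.15(2)]{Zh} that $\Psi$ is injective exactly when
$m\ge\min\{k,r\}$ and $n\ge\min\{l,s\}$. This condition is necessary but not
sufficient; see Section~\ref{secCounter}. The correct condition is
\begin{equation}\label{eqCrit}
(k\le m\ \text{ and }\ l\le n)\qquad\text{or}\qquad
(r\le m\ \text{ and }\ s\le n).
\end{equation}
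The two agree whenever $(k-r)(l-s)\ge0$. We also obtain explicit generators of
$\Ker\Psi$, which were asked for in \cite[Remark 5.16]{Zh}, and show that they
generate it as a right ideal.

\medskip
\noindent 1.5.\ \
We turn to earlier work. The theorems at $q=1$ are due to Sergeev \cite{S2}.
The purely even FFT for the braided product is due to Lehrer, H.~Zhang and
R.~B.~Zhang \cite{LZZ}, and coinvariant versions appear in \cite{GLR,HY}.
Closest in method is the work of Hai \cite{Hai}. He uses the decomposition of
tensor space under the Hecke algebra to prove two versions of both theorems
for the coinvariants of Hopf algebras attached to Hecke symmetries, including
the super case. His argument goes through a realisation of quantum matrix
algebras by projectors built from Casimir elements, and a classification of
their invariant ideals. We need neither. Another approach takes the classical
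fundamental theorems as input and lifts them from $q=1$. It is used by
Goodearl and Lenagan \cite{GL}, and recently by Wang \cite{W} for an FFT in
quantised Weyl superalgebras.

Several of our ingredients are known. Proposition~\ref{propSW} is the duality
of Moon \cite{Mo} and Mitsuhashi \cite{Mi}; our proof condenses the classical
argument \cite{BR,S1} and the specialisation argument of \cite{Mi}. The
duality between quantum matrices and Hecke intertwiners in
Proposition~\ref{propHowe} is standard, see \cite{Hai,HY}. The matrix calculus
is that of \cite{RTF} and, for braided products, of Majid \cite{Maj}. Deducing
an FFT from Howe duality and Schur's lemma follows Howe \cite{Ho}, and the
description of ideals by containment of diagrams goes back to \cite{DEP}. Our
contribution is the reduction of both of Zhang's theorems to \eqref{eqBlock}.

\section{Quantum general linear supergroup and Hecke algebra}

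\subsection{The natural module and its $R$-matrix}
The ground field is $\K=\C(q)$. We use the Koszul sign rule throughout, and
write $[\,\cdot\,]$ for parity and $P$ for the signed flip of two tensor
factors. As in \cite[\S2.1]{Zh}, the Hopf superalgebra $\Uqg$ is generated by
group-like elements $K_a^{\pm1}$ and elements $E_{a,a+1}$, $E_{a+1,a}$ with
\begin{align*}
\Delta(E_{a,a+1})&=E_{a,a+1}\ot K_aK_{a+1}^{-1}+1\ot E_{a,a+1},\\
\Delta(E_{a+1,a})&=E_{a+1,a}\ot1+K_a^{-1}K_{a+1}\ot E_{a+1,a}.
\end{align*}
Its antipode is $S$. The natural module $V$ has a basis $v_1,\dots,v_{m+n}$,
the first $m$ vectors being even and the others odd. Put $[a]=[v_a]$ and
$q_a=q^{(-1)^{[a]}}$. Then $E_{a,a\pm1}$ acts as the matrix unit
$e_{a,a\pm1}$, and $K_av_b=q_a^{\delta_{ab}}v_b$. We write $\pi$ for the action
on any tensor power of $V$. A vector has weight $\mu$ if each $K_a$ multiplies
it by $q_a^{\mu_a}$.

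The universal $R$-matrix $\fR$ acts on tensor products of finite dimensional
weight modules and satisfies $(S\ot\id)\fR=\fR^{-1}$. Let $R$ be its action on
$V\ot V$, and put $\cR=PR$ and $\cR'=RP$. Explicitly,
\begin{equation}\label{eqR}
\cR(v_a\ot v_b)=(-1)^{[a][b]}q_a^{\delta_{ab}}\,v_b\ot v_a
+\delta_{a>b}\,(q-q^{-1})\,v_a\ot v_b .
\end{equation}
The operator $\cR$ is even and commutes with $\Uqg$, and
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad (\cR-q)(\cR+q^{-1})=0 .
\]
Let $\cR_i$ and $\cR'_i$ act in positions $i,i+1$ of $V^{\ot d}$. Then
$H_i\mapsto\cR_i$ is a representation of the Hecke algebra $\CH_d$ of $\Sym_d$,
whose generators $H_1,\dots,H_{d-1}$ obey the braid relations and
$(H_i-q)(H_i+q^{-1})=0$. The same notation will be used for $U$ and $W$.

\subsection{Representations of the Hecke algebra}\label{secHecke}
We quote Tits's deformation theorem, the branching rule and Pieri's rule; see
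\cite[Chapters 6, 8 and 10]{GP} and \cite{DJ}.
\begin{itemize}
\item[(H1)] The algebra $\CH_d$ is split semisimple, with simple modules
$D_\la$ for $\la\vdash d$. If the $H_i$ act on a module by matrices over
$\C[q^{\pm1}]$, then $D_\la$ occurs in it as often as the Specht module of
shape $\la$ occurs in the $\Sym_d$-module obtained at $q=1$.
\item[(H2)] For $\nu\vdash N\le d$, the module $D_\nu$ occurs in the
restriction of $D_\la$ to $\CH_N$ if and only if $\nu\subseteq\la$.
\item[(H3)] Inducing the outer product of a Specht module and the trivial
(resp.\ sign) module of $\Sym_j$ gives, once each, the Specht modules whose
shapes arise by adding a horizontal (resp.\ vertical) strip of $j$ boxes.
\end{itemize}
We also use the fact that the rank of a matrix over $\C[q^{\pm1}]$ is at least
its rank at $q=1$.

\subsection{Schur--Weyl duality}
Regard $D_\la$ as purely even. By (H1),
\begin{equation}\label{eqDec}
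V^{\ot d}=\bigoplus_{\la\vdash d}V_\la\ot D_\la,\qquad
V_\la:=\Hom_{\CH_d}(D_\la,V^{\ot d}),
\end{equation}
and each $V_\la$ is a $\Uqg$-module. Define $U_\la$ and $W_\la$ likewise. Let
$\La_{m|n}$ be the set of partitions with $\la_{m+1}\le n$, that is, with
$\la\not\supseteq\la_c$. For $\la\in\La_{m|n}$ with transpose $\la'$, let
$L^{m|n}_\la$ be the simple module of highest weight
\[
\la^\natural=\bigl(\la_1,\dots,\la_m;\ \max\{\la'_1-m,0\},\dots,
\max\{\la'_n-m,0\}\bigr).
\]

\begin{prop}\label{propSW}
\textup{(1)} The image of $\Uqg$ in $\End(V^{\ot d})$ is
$\bigoplus_{\la\vdash d}\End(V_\la)$.

\textup{(2)} We have $V_\la\ne0$ if and only if $\la\in\La_{m|n}$, and then
$V_\la\cong L^{m|n}_\la$.
\end{prop}

\begin{proof}
(1) First put $q=1$. For homogeneous $x_1,\dots,x_j\in\End(\C^{m|n})$ let
$\langle x_1,\dots,x_j\rangle=\sum x_1^{(i_1)}\cdots x_j^{(i_j)}$, where
$x^{(i)}$ acts in position $i$ and the sum is over distinct
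$i_1,\dots,i_j\in\{1,\dots,d\}$. Averaging over $\Sym_d$ shows that these
operators span the commutant of $\Sym_d$. Since
\[
\langle x_1,\dots,x_{j-1}\rangle\langle x_j\rangle
=\langle x_1,\dots,x_j\rangle
+\sum_{i<j}\pm\langle x_1,\dots,x_ix_j,\dots,x_{j-1}\rangle ,
\]
the commutant is generated by the $\langle x\rangle$. As
$x\mapsto\langle x\rangle$ preserves super brackets, it is generated by the
$\langle e_{a,a\pm1}\rangle$ and $\langle e_{aa}\rangle$.

These generators are the values at $q=1$ of $\pi(E_{a,a\pm1})$ and
$(\pi(K_a)-1)/(q_a-1)$, which are matrices over $\C[q^{\pm1}]$. So the
dimension of $\pi(\Uqg)$ is at least that of the commutant of $\Sym_d$, which
is $\sum_\la(\dim V_\la)^2$ by (H1). Since
$\pi(\Uqg)\subseteq\End_{\CH_d}(V^{\ot d})=\bigoplus_\la\End(V_\la)$, equality
holds.

(2) At $q=1$ the $\mu$-weight space of $V^{\ot d}$ is induced from the
character of $\prod_a\Sym_{\mu_a}$ which is trivial on the first $m$ factors
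and the sign on the others. By (H1) and (H3), $\mu$ is a weight of $V_\la$ if
and only if there is a chain of partitions
$\varnothing=\la^{(0)}\subseteq\dots\subseteq\la^{(m+n)}=\la$ whose $a$th step
adds a strip of $\mu_a$ boxes, horizontal for $a\le m$ and vertical for $a>m$.

Let $\Gamma_a$ consist of the first $a$ rows if $a\le m$, and of the first $m$
rows together with the first $a-m$ columns if $a>m$. Every such chain has
$\la^{(a)}\subseteq\la\cap\Gamma_a$, which for $a=m+n$ gives
$\la\in\La_{m|n}$. Conversely, if $\la\in\La_{m|n}$, the diagrams
$\la\cap\Gamma_a$ form such a chain. Its weight is $\la^\natural$, and it
maximises every partial sum $\mu_1+\dots+\mu_a$. Hence the $E_{a,a+1}$ kill
the $\la^\natural$-weight space of $V_\la$. Finally, $V_\la$ is simple by (1).
\end{proof}

\section{Quantum matrices and Howe duality}

\subsection{Three quadratic superalgebras}
A \emph{matrix} from $V$ to $U$ over a superalgebra $A$ is an element of
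$\Hom(V,U)\ot A$. Its \emph{entries} are its coefficients with respect to
homogeneous bases. Take generators $T_{ai}$, $\overline T_{bi}$,
$\widetilde t_{ab}$, where $a,i,b$ index the bases of $U,V,W$ and the parity of
a generator is the sum of those of its indices. Form the matrices
\[
T=\sum e_{ai}\ot T_{ai},\qquad
Y=\sum(-1)^{[i]([i]+[b])}e_{ib}\ot\overline T_{bi},\qquad
Z=\sum e_{ab}\ot\widetilde t_{ab},
\]
from $V$ to $U$, from $W$ to $V$, and from $W$ to $U$. A single subscript
indicates the tensor position in which a matrix acts. Since $T,Y,Z$ are even,
they commute with scalar matrices acting in other positions.

\begin{defn}\label{defM}
The superalgebras $\M$, $\Mb$, $\Mt$ are generated by the entries of $T$, $Y$,
$Z$ respectively, with the relations
\begin{equation}\label{eqRel}
\cR\,T_1T_2=T_1T_2\,\cR,\qquad
\cR\,Y_2Y_1=Y_2Y_1\,\cR,\qquad
\cR\,Z_1Z_2=Z_1Z_2\,\cR'.
\end{equation}
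\end{defn}

These are the algebras $\M^{k|l}_{m|n}$, $\Mb^{r|s}_{m|n}$, $\Mt^{k|l}_{r|s}$
of \cite{Zh}; Appendix~\ref{appA} compares the notation. They are graded, with
the generators in degree one. Put $\bR_0=\bR_1=1$,
$\bR_d=\bR_{d-1}R_{1d}R_{2d}\cdots R_{d-1,d}$, and
\[
\bT_d=T_1\cdots T_d,\qquad \bY_d=Y_d\cdots Y_1,\qquad
\bZ_d=Z_1\cdots Z_d\,\bR_d .
\]

\begin{lem}\label{lemR}
We have $\cR'_i\bR_d=\bR_d\cR_i$ for $1\le i<d$.
\end{lem}

\begin{proof}
By the Yang--Baxter equation, $\cR'_i$ commutes with $R_{ai}R_{a,i+1}$ for
$a<i$, and $\cR_i$ commutes with $R_{ij}R_{i+1,j}$ for $j>i+1$. Moving factors
which act in disjoint positions, write $\bR_d=A\,R_{i,i+1}B$ with
\[
A=\bR_{i-1}\prod_{a=1}^{i-1}R_{ai}R_{a,i+1},\qquad
B=\prod_{j=i+2}^{d}R_{1j}\cdots R_{j-1,j}.
\]
Then $A$ commutes with $\cR'_i$, $B$ commutes with $\cR_i$, and
$\cR'R=RPR=R\cR$.
\end{proof}

\subsection{Howe duality}

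\begin{prop}\label{propHowe}
With respect to \eqref{eqDec},
\[
\bT_d=\bigoplus_{\la\vdash d}T^\la\ot\id_{D_\la},\qquad
\bY_d=\bigoplus_{\la\vdash d}Y^\la\ot\id_{D_\la},\qquad
\bZ_d=\bigoplus_{\la\vdash d}Z^\la\ot\id_{D_\la},
\]
for matrices $T^\la$ from $V_\la$ to $U_\la$, $Y^\la$ from $W_\la$ to $V_\la$,
and $Z^\la$ from $W_\la$ to $U_\la$. The entries of all the $T^\la$ form a basis
of $\M$, those of the $Y^\la$ a basis of $\Mb$, and those of the $Z^\la$ a
basis of $\Mt$.
\end{prop}

\begin{proof}
Work first in the free algebra on the $\widetilde t_{ab}$. The entries of
$Z_1\cdots Z_d$ are the words of length $d$, up to sign. Since $\bR_d$ is
invertible, $f\mapsto(\id\ot f)(\bZ_d)$ is a bijection from the linear
functionals on the degree $d$ part onto $\Hom(W^{\ot d},U^{\ot d})$. The degree
$d$ part of the ideal of relations is spanned by the entries of the matrices
\[
(\cR_i\,Z_1\cdots Z_d-Z_1\cdots Z_d\,\cR'_i)\,\bR_d=\cR_i\bZ_d-\bZ_d\cR_i ,
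\qquad 1\le i<d,
\]
where we used Lemma~\ref{lemR}. So $f$ kills the relations if and only if its
image commutes with $\CH_d$. The bijection therefore restricts to
\begin{equation}\label{eqDual}
(\Mt_d)^*\ \xrightarrow{\ \sim\ }\ \Hom_{\CH_d}(W^{\ot d},U^{\ot d})
=\bigoplus_{\la\vdash d}\Hom(W_\la,U_\la)\ot\id_{D_\la}.
\end{equation}
Thus $\bZ_d$ has the stated form over $\Mt$, and the entries of the $Z^\la$ are
the basis dual to the matrix units on the right. For $\bT_d$ and $\bY_d$ the
proof is the same, without the factor $\bR_d$.
\end{proof}

Sending $\xi\ot v$ to $\xi T^\la v$, and likewise for $Y^\la$ and $Z^\la$, we
obtain identifications
\begin{equation}\label{eqHowe}
\M=\bigoplus_\la U_\la^*\ot V_\la,\qquad
\Mb=\bigoplus_\la V_\la^*\ot W_\la,\qquad
\Mt=\bigoplus_\la U_\la^*\ot W_\la .
\end{equation}
The \emph{translation actions} of $\Uq(\gl_{k|l})$ and $\Uq(\gl_{r|s})$ on
these algebras are the actions on the factors $U_\la^*$ and $W_\la$. Following
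\cite{Zh}, we make $U_\la^*$ a left module by
$x\xi=(-1)^{[x][\xi]}\xi\circ\pi(\omega x)$, where $\omega$ is the graded
anti-automorphism which fixes the $K_a$ and exchanges $E_{a,a+1}$ and
$E_{a+1,a}$ up to sign. When nonzero, this module is simple with the same
weights as $U_\la$, so it is $L^{k|l}_\la$.

Let $\CZ_\la=U_\la^*\ot W_\la$ be the span of the entries of $Z^\la$. By
Proposition~\ref{propSW} it is nonzero exactly when
$\la\in\La_{k|l}\cap\La_{r|s}$. It is then the unique submodule of $\Mt$
isomorphic to $L^{k|l}_\la\ot L^{r|s}_\la$, denoted by
${}^\pi\widetilde T_\la$ in \cite{Zh}.

\begin{coro}\label{corPBW}
For any ordering of the $\widetilde t_{ab}$, the ordered monomials in which no
odd generator is repeated form a basis of $\Mt$.
\end{coro}

\begin{proof}
At $q=1$ the relations say that the generators supercommute, so these
monomials form a basis there. Those of degree $d$, together with the
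relations, thus span the degree $d$ part of the free algebra at $q=1$, and
hence over $\K$. By \eqref{eqDual}, whose proof also applies at $q=1$, and by
(H1), their number is $\sum_{\la\vdash d}\dim U_\la\dim W_\la=\dim\Mt_d$.
\end{proof}

\section{The FFT of invariant theory}

\subsection{The module superalgebra $\CP$}
Let $\Uqg$ act on matrices through their entries, with the sign rule. The
algebras $\M$ and $\Mb$ are $\Uqg$-module superalgebras with
$x\cdot T=T\pi(x)$ and $x\cdot Y=\pi(Sx)Y$. Since $S$ reverses the coproduct,
it follows that
\[
x\cdot\bT_d=\bT_d\,\pi(x),\qquad x\cdot\bY_d=\pi(Sx)\,\bY_d .
\]
In other words, $\Uqg$ acts in \eqref{eqHowe} on the factors $V_\la$ and on
their duals $V_\la^*$.

\begin{defn}[{\cite[Definition 4.1]{Zh}}]
The braided tensor product $\CP$ is the $\Uqg$-module $\M\ot\Mb$, with the
product for which $\M$ and $\Mb$ are subalgebras, $fg=f\ot g$ and
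$gf=P\fR(g\ot f)$ for $f\in\M$, $g\in\Mb$. Its subspace of $\Uqg$-invariants
is denoted by $\CX$.
\end{defn}

Writing $\fR=\sum\alpha\ot\beta$, the rule for $gf$ reads on generators
\begin{equation}\label{eqCross}
\begin{aligned}
Y_1T_2&=\sum(-1)^{[\alpha][\beta]}(\beta\cdot T_2)(\alpha\cdot Y_1)\\
&=T_2\Bigl(\sum\pi(S\alpha)\ot\pi(\beta)\Bigr)Y_1=T_2R^{-1}Y_1 .
\end{aligned}
\end{equation}
Put $X=TY$. Its entries are
$X_{ab}=\sum_i(-1)^{[a]([b]+[i])}T_{ai}\overline T_{bi}$.

\begin{lem}\label{lemKey}
We have $X_1\cdots X_d\,\bR_d=\bT_d\bY_d$ for all $d$.
\end{lem}

\begin{proof}
Multiplying the second relation of \eqref{eqRel} on the left by $P$ gives
$RY_2Y_1=Y_1Y_2R$. Hence, by \eqref{eqCross},
\[
Y_1X_2R=T_2R^{-1}Y_1Y_2R=T_2Y_2Y_1=X_2Y_1 .
\]
Use this to move $X_d$ to the right:
\[
\bT_d\bY_d=\bT_{d-1}\,X_d\,Y_{d-1}\cdots Y_1
=\bT_{d-1}\bY_{d-1}\,X_d\,R_{1d}\cdots R_{d-1,d}.
\]
Since $\bR_{d-1}$ commutes with $X_d$, the lemma follows by induction.
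\end{proof}

\subsection{Proof of the FFT}

\begin{thm}[FFT]\label{thmFFT}
There is a superalgebra homomorphism $\Psi:\Mt\to\CP$ with
$\Psi(\widetilde t_{ab})=X_{ab}$. It commutes with
$\Uq(\gl_{k|l})\ot\Uq(\gl_{r|s})$, and its image is $\CX$. In particular, the
$X_{ab}$ generate $\CX$.
\end{thm}

\begin{proof}
The matrix $X_1X_2R=\bT_2\bY_2$ commutes with $\cR$. As $R\cR=\cR'R$, this says
that $X$ satisfies the third relation of \eqref{eqRel}, so $\Psi$ exists.
Lemma~\ref{lemKey} now gives $\Psi(\bZ_d)=\bT_d\bY_d$, that is,
$\Psi(Z^\la)=T^\la Y^\la$. By \eqref{eqHowe}, identifying $V_\la\ot V_\mu^*$
with $\Hom(V_\mu,V_\la)$, we have
\[
\CP=\bigoplus_{\la,\mu}U_\la^*\ot\Hom(V_\mu,V_\la)\ot W_\mu ,
\]
where $\xi\ot\phi\ot w$ stands for $\xi\,T^\la\phi\,Y^\mu w$. In these terms
\begin{equation}\label{eqPsi}
\Psi(\xi\ot w)=\xi\ot\id_{V_\la}\ot w\qquad(\xi\in U_\la^*,\ w\in W_\la).
\end{equation}
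So $\Psi$ commutes with the actions on the outer factors.

The invariants of $\Hom(V_\mu,V_\la)$ are the module homomorphisms. These
preserve weights, and the weight of a tensor determines its parity and its
degree. So they are even, and vanish unless $|\la|=|\mu|$. By
Proposition~\ref{propSW}(1) they are zero for $\la\ne\mu$ and scalar for
$\la=\mu$. Hence $\CX=\bigoplus_\la U_\la^*\ot\id_{V_\la}\ot W_\la$, which is
the image of $\Psi$.
\end{proof}

\section{The SFT of invariant theory}

Let $N=|\la_c|=(m+1)(n+1)$. Fix any nonzero element $h$ of the simple
two-sided ideal of $\CH_N$ belonging to $D_{\la_c}$. An explicit choice is
given in Section~\ref{secExplicit}.

\begin{thm}[SFT]\label{thmSFT}
\textup{(1)} The kernel of $\Psi$ is
\[
\Ker\Psi=\bigoplus_{\la_c\subseteq\la\in\La_{k|l}\cap\La_{r|s}}\CZ_\la
=\CZ_{\la_c}\Mt=\Mt\,\CZ_{\la_c}\Mt ,
\]
and $\CZ_{\la_c}$ is spanned by the entries of $hZ_1\cdots Z_N$.

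\textup{(2)} The map $\Psi:\Mt\to\CX$ is an isomorphism if and only if
\eqref{eqCrit} holds. In that case $\CX$ is presented by the generators
$X_{ab}$ and the relations $\cR X_1X_2=X_1X_2\cR'$, and the ordered monomials
in the $X_{ab}$ with no odd factor repeated form a basis of $\CX$.
\end{thm}

\begin{proof}
(1) By \eqref{eqPsi}, $\Ker\Psi$ is the sum of the $\CZ_\la$ with $V_\la=0$.
By Proposition~\ref{propSW}(2) this means $\la\supseteq\la_c$, which proves
the first equality.

For $d\ge N$ let $J_d$ be the span of the entries of $hZ_1\cdots Z_d$. Since
$h$ acts only in the first $N$ positions, $J_d=J_N\Mt_{d-N}$. Since $\bR_d$ is
invertible, $J_d$ is also spanned by the entries of
\[
h\bZ_d=\bigoplus_{\la\vdash d}Z^\la\ot h|_{D_\la}.
\]
So $J_d$ is the sum of the $\CZ_\la$ with $\la\vdash d$ and $hD_\la\ne0$. By
(H2) the last condition is $\la\supseteq\la_c$. Hence $J_N=\CZ_{\la_c}$ and
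$\Ker\Psi=\bigoplus_{d\ge N}J_d=\CZ_{\la_c}\Mt$. Being a kernel, this right
ideal is two-sided.

(2) By (1), $\Psi$ is injective if and only if $\CZ_{\la_c}=0$, that is,
$\la_c\notin\La_{k|l}$ or $\la_c\notin\La_{r|s}$. Now $\la_c\notin\La_{k|l}$
means that row $k+1$ of $\la_c$ has more than $l$ boxes, which happens exactly
when $k\le m$ and $l\le n$. This gives \eqref{eqCrit}. The remaining
assertions follow from Definition~\ref{defM} and Corollary~\ref{corPBW}.
\end{proof}

\section{Examples}

\subsection{Explicit relations}\label{secExplicit}
Let $A=(\Sym_{n+1})^{m+1}$ and $B=(\Sym_{m+1})^{n+1}$ be standard Young
subgroups of $\Sym_N$. Choose $g\in\Sym_N$ so that $A$ and $gBg^{-1}$ are the
row and column groups of a tableau of shape $\la_c$. In terms of the standard
basis $H_\sigma$ of $\CH_N$, one may take for $h$ the $q$-analogue of the Young
symmetriser \cite{DJ},
\[
h=\Bigl(\sum_{\sigma\in A}q^{\ell(\sigma)}H_\sigma\Bigr)H_g
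\Bigl(\sum_{\tau\in B}(-q)^{-\ell(\tau)}H_\tau\Bigr).
\]
Indeed, $h$ is nonzero at $q=1$. By Young's rule its first factor kills $D_\la$
unless $\la$ dominates $\la_c$, and its last factor kills $D_\la$ unless
$\la_c$ dominates $\la$.

Suppose that $n=l=s=0$. Then $N=m+1$, we may take $g=1$, and
$H_ih=hH_i=-q^{-1}h$. Moving $h$ to the right through $Z_1\cdots Z_N$, we find
that the entry of $hZ_1\cdots Z_N$ in row $a_1<\dots<a_N$ and column
$c_1>\dots>c_N$ is the quantum minor
\[
\sum_{\sigma\in\Sym_N}(-q)^{-\ell(\sigma)}\,
\widetilde t_{a_1c_{\sigma(1)}}\cdots\widetilde t_{a_Nc_{\sigma(N)}} .
\]
The other entries are scalar multiples of these. This recovers the SFT for
$\Uq(\gl_m)$ in \cite[\S6.2]{Zh}.

\subsection{The criterion for injectivity}\label{secCounter}
Take $(m,n)=(1,0)$, $(k,l)=(2,0)$ and $(r,s)=(0,1)$. Then $m\ge\min\{k,r\}$ and
$n\ge\min\{l,s\}$. The algebra $\Mb$ has a single generator
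$\overline T_{11}$, which is odd with square zero. By \eqref{eqCross},
\[
X_{11}X_{21}=T_{11}\overline T_{11}T_{21}\overline T_{11}
=q^{-1}T_{11}T_{21}\overline T_{11}^{\,2}=0,
\]
whereas $\widetilde t_{11}\widetilde t_{21}\ne0$ by Corollary~\ref{corPBW}. So
$\Psi$ is not injective. The discrepancy with \cite{Zh} arises because
$\La_{k|l}\cap\La_{r|s}$ can be larger than
$\La_{\min\{k,r\}|\min\{l,s\}}$. Here it contains $\la_c=(1,1)$.

\appendix
\section{Comparison of notation}\label{appA}

We write out the matrix relations, so that they can be compared with the
definitions in \cite{Zh}. The $(ab,cd)$ entry of $T_1T_2$ is
$(-1)^{[a]([b]+[d])}T_{ac}T_{bd}$. By \eqref{eqR}, the first relation of
\eqref{eqRel} is therefore
\begin{multline*}
(-1)^{[b][d]}q_a^{\delta_{ab}}\,T_{bc}T_{ad}
-(-1)^{[c][d]+[a]([b]+[c])}q_c^{\delta_{cd}}\,T_{ad}T_{bc}\\
=(q-q^{-1})(\delta_{c>d}-\delta_{a>b})(-1)^{[a]([b]+[d])}\,T_{ac}T_{bd}.
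\end{multline*}
Sorted by the relative order of the indices, these are the five families of
relations for the $t_{ab}$ in \cite[\S2.4.1]{Zh}. The second relation of
\eqref{eqRel} gives the same families for the $\overline T_{bi}$ with $q$
replaced by $q^{-1}$, as in \cite[\S2.4.2]{Zh}. The operator $\cR'=P\cR P$ is
given by \eqref{eqR} with $a<b$ in place of $a>b$. So the third relation is
the first with the order of the column indices reversed, which is
\cite[Definition 4.16]{Zh}. The entries of \eqref{eqCross} are
\begin{multline*}
\overline T_{bj}T_{ai}=(-1)^{([a]+[i])([b]+[j])}q_i^{-\delta_{ij}}\,
T_{ai}\overline T_{bj}\\
-\delta_{ij}(q-q^{-1})\sum_{p>i}(-1)^{[b]([a]+[i])+[a][p]}\,
T_{ap}\overline T_{bp},
\end{multline*}
in agreement with \cite[Lemma 4.3]{Zh}.

The actions called $\mathcal R$, $\mathcal L$ and $\widetilde{\mathcal L}$ in
\cite{Zh} are our actions of $\Uqg$, $\Uq(\gl_{k|l})$ and $\Uq(\gl_{r|s})$, up
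to signs on the odd generators and, for $\widetilde{\mathcal L}$, a twist by
$S^2$. These changes only rescale the $E_{a,a\pm1}$, so they do not affect
invariants, submodules, weights or equivariance. Finally, the action on $\Mt$
is defined in \cite{Zh} by transport from $\CX$ for large $m$ and $n$. By
\eqref{eqPsi}, it is the action that we have used.

\end{document}
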